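\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\tendp}{\stackrel{p}{\longrightarrow}}
\newcommand{\tendd}{\stackrel{{\cal D}}{\longrightarrow}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\vX}{\vec{\bf X}}
\newcommand{\Sig}{{\bs\Sigma}}
\newcommand{\tdel}{\tilde{\bs\delta}}
\newcommand{\op}{o_p(1/\sqrt n)}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Semi-supervised linear regression: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Azriel, Brown, Sklar, Berk, Buja and Zhao proposed two estimators of the best linear predictor that exploit extra information about the predictors: either their known distribution or an unlabeled sample. Their main theorem gives the normal limits of both estimators and compares them with the least squares estimator (LSE). We show that each estimator differs from the LSE by an exact product of three factors. Both limits then follow at once from Slutsky's theorem and the central limit theorem, under the original assumptions. For one predictor this proves the theorem as stated. For several predictors, the off-diagonal entries of the stated covariance decomposition and the closing claim of positive definiteness are false, as a Gaussian example shows. We prove all the other assertions, give the correct covariance matrix, and show that the stated decomposition holds for a slightly modified estimator.
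\end{abstract}

\section{Introduction}

\subsection{Background and contribution}

In semi-supervised regression one observes $n$ pairs $({\bf X},Y)$ and $m$ further values of ${\bf X}\in\mathbb R^p$ without labels. When $E(Y|{\bf X})$ is not linear, the slope vector ${\bs\beta}$ of the best linear predictor depends on the distribution of ${\bf X}$ \citep{Buja}, so the unlabeled values are informative. \citet{Azriel} write each $\beta_j$ as the intercept of an auxiliary regression and obtain two estimators. The total information (TI) estimator uses the true moments of ${\bf X}$, and the partial information (PI) estimator uses the moments of all $n+m$ observations. Their Theorem 2 gives the limiting distributions. (All references to their statements are to the arXiv text.)

Most of their proof concerns the PI estimator. They compare it with the TI estimator, which requires tracking how the estimated adjustment coefficients and normalizing constants perturb the auxiliary regression. Three types of regressor are expanded separately and the results are recombined. We know of no other proof for these estimators.

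Here both estimators are compared with the LSE instead. The difference then factors exactly (Lemma \ref{lem:id}), so the three expansions disappear and one argument covers TI and PI. The only probabilistic tools are Chebyshev's inequality, the law of large numbers, the central limit theorem (CLT) and Slutsky's theorem.

The theorem cannot be proved word for word, because two of its assertions fail already for $p=2$. The original proof shows that two random vectors are orthogonal coordinate by coordinate, and then drops their entire cross-covariance matrix. Theorem \ref{thm:p} below keeps the original estimators and assumptions and restores the missing term, which has zero diagonal. Section \ref{sec:toy} shows that this term can be nonzero, and that the gain over the LSE need not be positive definite or even semidefinite. \citet[Section 1.4]{Ying} have already remarked that these estimators improve each coordinate but carry no guarantee for linear combinations. Our example exhibits an actual loss.

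The ingredients have a long history. Estimating a mean by a fitted intercept is the regression estimator of survey sampling \citep[Chapter 7]{Cochran} and the method of control variates \citep[see][]{Portier}; \citet{Zhang} develop it for semi-supervised means. \citet{Hellerstein} use auxiliary moments to estimate regression coefficients. Closest to our viewpoint are the projection method of \citet{Song} and the ``safe'' estimator of \citet{Xu}, which is \emph{defined} as a supervised estimator minus a fitted control variate. Our observation is that the TI and PI estimators already have this form in finite samples. The resulting linear representations \eqref{eq:lin}, and the coordinatewise orthogonality, are due to \citet{Azriel}; they are derived afresh here.

\subsection{The argument in a nutshell}

Let $p=1$ and suppose it is known that $E(X)=0$ and $E(X^2)=1$. The TI estimator is the intercept in the regression of $XY$ on $X$ and $X^2-1$. With fitted slopes $\hat a,\hat b$, and bars for labeled means,
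\[
\hat\beta_{TI}=\overline{XY}-\hat a\bar X-\hat b(\overline{X^2}-1).
\]
One of the normal equations of the LSE is $\overline{XY}=\hat\alpha_{LSE}\bar X+\hat\beta_{LSE}\overline{X^2}$. Substituting it gives
\[
\hat\beta_{TI}=\hat\beta_{LSE}-(\hat a-\hat\alpha_{LSE})\bar X-(\hat b-\hat\beta_{LSE})(\overline{X^2}-1).
\]
Since $\bar X$ and $\overline{X^2}-1$ are of order $1/\sqrt n$, their coefficients may be replaced by their limits. In matrix form, the same substitution works for every $p$, whether the moments are known or estimated.

Section \ref{sec:prel} defines the estimators and states the general identity. Section \ref{sec:main} contains the theorems, Section \ref{sec:toy} the counterexample, and Section \ref{sec:dis} some closing remarks. All proofs are in Appendix \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

Let $({\bf X}^{(i)},Y^{(i)})$, $i\le n$, be independent copies of $({\bf X},Y)$, and let ${\bf X}^{(i)}$, $n<i\le n+m$, be further independent copies of ${\bf X}$. The dimension $p$ is fixed, $n\to\infty$, and $m$ depends on $n$. Write $\bar E$ for the mean over the labeled sample and $\check E$ for the mean over all $n+m$ observations. Put $\vX=(1,X_1,\ldots,X_p)^T$, let ${\bf e}_0,\ldots,{\bf e}_p$ be the corresponding unit vectors, and set
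\[
{\bf S}=E(\vX\vX^T),\qquad \bar{\bf S}=\bar E(\vX\vX^T),\qquad \check{\bf S}=\check E(\vX\vX^T).
\]
As in \citet{Azriel}, it is assumed throughout that $({\bf X},Y)$ has finite second moments and that ${\bf S}$ is invertible. The parameter, the residual and the LSE are
\[
{\bs\theta}=\binom{\alpha}{{\bs\beta}}={\bf S}^{-1}E(\vX Y),\qquad
\delta=Y-\vX^T{\bs\theta},\qquad
\hat{\bs\theta}=\binom{\hat\alpha_{LSE}}{\hat{\bs\beta}_{LSE}}=\bar{\bf S}^{-1}\bar E(\vX Y),
\]
so that $E(\vX\delta)={\bf 0}$. An estimator may be defined arbitrarily when a sample matrix that it inverts is singular. The proofs show that these matrices have invertible limits, so this event has vanishing probability.

For $j=1,\ldots,p$, let $X_{j\bullet}$ be the residual in the population regression of $X_j$ on the other coordinates of $\vX$, and define
\[
Z_j=\frac{X_{j\bullet}}{E(X_{j\bullet}^2)},\qquad W_j=Z_jY,\qquad {\bf U}_j=Z_j\vX-{\bf e}_j .
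\]
The vector ${\bf Z}=(Z_1,\ldots,Z_p)^T$ is denoted by ${\bf X}_\bullet$ in \citet{Azriel}. Define $\check Z_j,\check W_j,\check{\bf U}_j$ in the same way, with $\check E$ replacing $E$ in both the adjustment and the denominator. The estimators \citep[Sections 3.2 and 3.3]{Azriel} are least squares intercepts in the labeled sample:
\begin{itemize}
\item $\{\hat{\bs\beta}_{TI}\}_j$ is the intercept in the regression of $W_j$ on $(1,{\bf U}_j)$;
\item $\{\hat{\bs\beta}_{PI}\}_j$ is the intercept in the regression of $\check W_j$ on $(1,\check{\bf U}_j)$.
\end{itemize}

By construction $Z_j={\bf c}^T\vX$ for some vector ${\bf c}$, and $E(\vX Z_j)={\bf e}_j$; that is, ${\bf S}{\bf c}={\bf e}_j$. The same holds under $\check E$. This gives the classical partial regression formula \citep{Frisch}
\begin{equation}\label{eq:Z}
Z_j={\bf e}_j^T{\bf S}^{-1}\vX,\qquad \check Z_j={\bf e}_j^T\check{\bf S}^{-1}\vX .
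\end{equation}
The two estimators thus differ only in the choice of one matrix. From now on,
\[
{\bf A}={\bf S}\ \text{ for TI},\qquad {\bf A}=\check{\bf S}\ \text{ for PI}.
\]

\begin{lemma}\label{lem:id}
In either case, the intercept $\hat\beta_j$ and the slope vector $\hat{\bf b}_j$ of the $j$-th regression satisfy
\begin{equation}\label{eq:id}
\hat\beta_j=\{\hat{\bs\beta}_{LSE}\}_j-{\bf e}_j^T{\bf A}^{-1}\,(\bar{\bf S}-{\bf A})\,(\hat{\bf b}_j-\hat{\bs\theta}).
\end{equation}
\end{lemma}

The limits are expressed through the population version of these regressions. Multiplying $Y=\vX^T{\bs\theta}+\delta$ by $Z_j$ gives
\begin{equation}\label{eq:W}
W_j=\beta_j+{\bf U}_j^T{\bs\theta}+\delta Z_j ,
\end{equation}
where ${\bf U}_j$ and $\delta Z_j$ have mean zero. Hence the population regression of $W_j$ on $(1,{\bf U}_j)$, which is well defined under the assumptions below, has the form
\begin{equation}\label{eq:pop}
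W_j=\beta_j+{\bf U}_j^T{\bf b}_j+\tilde\delta_j,\qquad E(\tilde\delta_j)=0,\quad E(\tilde\delta_j{\bf U}_j)={\bf 0}.
\end{equation}
Let $\tdel=(\tilde\delta_1,\ldots,\tilde\delta_p)^T$ and ${\bf V}=\delta{\bf Z}-\tdel$. Comparing \eqref{eq:W} with \eqref{eq:pop} and using \eqref{eq:Z},
\begin{equation}\label{eq:V}
V_j={\bf U}_j^T({\bf b}_j-{\bs\theta})={\bf e}_j^T{\bf S}^{-1}\,(\vX\vX^T-{\bf S})\,({\bf b}_j-{\bs\theta}),
\end{equation}
which is the population counterpart of the product in \eqref{eq:id}.

\section{Main results}\label{sec:main}

We begin with a single predictor, where the original statement needs no change, and then turn to general $p$.

\subsection{One dimensional $X$}

For $p=1$ we drop the index $j$; here $Z=\{X-E(X)\}/\Var(X)$. The following is Theorem 1 of \citet{Azriel}.

\begin{theorem}\label{thm:one}
\begin{enumerate}
\item[(i)] If $\sigma^2_{LSE}=E(\delta^2Z^2)$ is finite, then $\sqrt n(\hat\beta_{LSE}-\beta)\tendd N(0,\sigma^2_{LSE})$.
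\item[(ii)] If in addition $(W,{\bf U})$ has finite second moments and the second moment matrix of $(1,{\bf U})$ is invertible, then $\sqrt n(\hat\beta_{TI}-\beta)\tendd N(0,\sigma^2_{TI})$, where $\sigma^2_{TI}=E(\tilde\delta^2)=\sigma^2_{LSE}-E(V^2)$.
\item[(iii)] If in addition $n/(n+m)\to\nu$, then $\sqrt n(\hat\beta_{PI}-\beta)\tendd N\big(0,\sigma^2_{TI}+\nu E(V^2)\big)$.
\end{enumerate}
When $E(V^2)>0$, TI is therefore strictly more efficient than the LSE, and so is PI if $\nu<1$.
\end{theorem}

\subsection{Multidimensional ${\bf X}$}

\begin{theorem}\label{thm:p}
\begin{enumerate}
\item[(i)] If $\delta{\bf Z}$ has finite second moments, then
\[
\sqrt n(\hat{\bs\beta}_{LSE}-{\bs\beta})\tendd N(0,\Sig_{LSE}),\qquad \Sig_{LSE}=\Cov(\delta{\bf Z}).
\]
\item[(ii)] If in addition, for every $j$, $(W_j,{\bf U}_j)$ has finite second moments and the second moment matrix of $(1,{\bf U}_j)$ is invertible, then
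\[
\sqrt n(\hat{\bs\beta}_{TI}-{\bs\beta})\tendd N(0,\Sig_{TI}),\qquad \Sig_{TI}=\Cov(\tdel).
\]
Moreover, $\Sig_{LSE}=\Sig_{TI}+\Sig_{\rm diff}$, where
\begin{equation}\label{eq:diff}
\Sig_{\rm diff}=\Cov({\bf V})+{\bf C}+{\bf C}^T
\end{equation}
and the matrix ${\bf C}=E(\tdel{\bf V}^T)$ has zero diagonal.
\item[(iii)] If in addition $n/(n+m)\to\nu\in[0,1]$, then
\[
\sqrt n(\hat{\bs\beta}_{PI}-{\bs\beta})\tendd N(0,\Sig_{PI}),\qquad \Sig_{PI}=\Sig_{TI}+\nu\Sig_{\rm diff}.
\]
\end{enumerate}
Relative to the LSE, the asymptotic variance of the $j$-th coordinate is therefore reduced by $\Var(V_j)$ for TI and by $(1-\nu)\Var(V_j)$ for PI. Also, $\Var(V_j)>0$ if and only if $E(\delta X_{j\bullet}^2\vX)\neq{\bf 0}$.
\end{theorem}

This differs from Theorem 2 of \citet{Azriel} in two places. They state \eqref{eq:diff} without ${\bf C}+{\bf C}^T$, and they conclude that a nonzero $\Sig_{\rm diff}$ makes the gain over the LSE positive definite. Proposition \ref{prop:toy} refutes both assertions.

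\subsection{Common regressors}

The matrix ${\bf C}$ arises because each coordinate has its own regressors. It vanishes when the regressors are shared, as they are in \citet{Song} and \citet{Xu}. Define $\hat{\bs\beta}^*_{TI}$ and $\hat{\bs\beta}^*_{PI}$ as intercepts with the same responses $W_j$ and $\check W_j$ as before, but with all the entries of $\vX\vX^T-{\bf A}$ as regressors. Let $\mathcal Q$ be the space of polynomials in ${\bf X}$ of degree at most two, let $\tilde\delta^*_j$ be the residual of $W_j$ after $L_2$ projection on $\mathcal Q$, and put ${\bf V}^*=\delta{\bf Z}-\tdel^*$.

\begin{theorem}\label{thm:common}
Under the same assumptions, parts (ii) and (iii) of Theorem \ref{thm:p} hold for $\hat{\bs\beta}^*_{TI}$ and $\hat{\bs\beta}^*_{PI}$, with
\[
\Sig^*_{TI}=\Cov(\tdel^*)\quad\text{and}\quad\Sig^*_{\rm diff}=\Cov({\bf V}^*).
\]
In particular, $\Sig_{LSE}-\Sig^*_{TI}$ and $\Sig_{LSE}-\Sig^*_{PI}$ are positive semidefinite. Furthermore, $\Var(V_j^*)\ge\Var(V_j)$ for every $j$.
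\end{theorem}

\section{A toy example}\label{sec:toy}

Let $\xi,\zeta$ be independent $N(0,1)$ variables, let $t\in\mathbb R$, and set
\begin{equation}\label{eq:toy}
X_1=\xi,\qquad X_2=\xi+\zeta,\qquad Y=\xi^2+t\xi\zeta .
\end{equation}

\begin{proposition}\label{prop:toy}
Model \eqref{eq:toy} satisfies the moment and invertibility assumptions of Theorem \ref{thm:p}, and
\[
\Cov({\bf V})=\begin{pmatrix}2(1-t)^2&0\\0&0\end{pmatrix},\quad
\Sig_{\rm diff}=\begin{pmatrix}2(1-t)^2&t(1-t)\\t(1-t)&0\end{pmatrix},\quad
{\bf V}^*=\binom{(2-t)\xi+t\zeta}{t\xi}.
\]
\end{proposition}

Take $t=2$. Then $\Sig_{LSE}-\Sig_{TI}=\left(\begin{smallmatrix}2&-2\\-2&0\end{smallmatrix}\right)$, which differs from $\Cov({\bf V})$ and is indefinite. For estimating $\beta_1+\beta_2$, the asymptotic variance of TI exceeds that of the LSE by $2$, and that of PI exceeds it by $2(1-\nu)$. In contrast, the common regressors give $\Sig^*_{\rm diff}=4{\bf I}$.

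Prediction is affected too. \citet[Proposition 1]{Azriel} show that asymptotic prediction risks differ by the corresponding values of ${\rm Trace}({\bf M}\Sig)$, where ${\bf M}=\Cov({\bf X})$. Here ${\bf M}=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$ and ${\rm Trace}({\bf M}\Sig_{\rm diff})=-2$. So PI loses $2(1-\nu)$ in risk, whereas their Corollary 2 gives a gain of that amount.

Now take $t=0$. Then $\Sig_{\rm diff}={\rm diag}(2,0)$ and $\Sig^*_{\rm diff}={\rm diag}(4,0)$ are nonzero and singular. Thus positive definiteness can fail even when ${\bf C}={\bf 0}$, and ``semidefinite'' cannot be replaced by ``definite or zero'' in Theorem \ref{thm:common}.

\section{Discussion}\label{sec:dis}

Identity \eqref{eq:id} shows that, to first order, the extra information enters only through $\bar{\bf S}-{\bf A}$, the gap between the labeled second moments and their better known values. This gap is already of order $1/\sqrt n$, so everything that multiplies it need only be consistent. That is why estimating the moments causes no extra work in the proof.

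For a single coefficient, the guarantees of \citet{Azriel} stand. For linear combinations or prediction, the covariance matrix should be computed from \eqref{eq:diff}, or equivalently from $\Sig_{PI}=(1-\nu)\Sig_{TI}+\nu\Sig_{LSE}$. Theorem \ref{thm:common} rules out an asymptotic loss in any direction, at the price of up to $p(p+3)/2$ regressors instead of $p+1$.

\appendix
\bigskip
\noindent{\Large\bf Appendix}

\section{Proofs}\label{sec:proofs}

\subsection*{Proof of Lemma \ref{lem:id}}

By \eqref{eq:Z}, the labeled mean of the regressors is the row vector
\[
{\bf u}^T={\bf e}_j^T{\bf A}^{-1}\bar{\bf S}-{\bf e}_j^T={\bf e}_j^T{\bf A}^{-1}(\bar{\bf S}-{\bf A}).
\]
Since $\bar E(\vX Y)=\bar{\bf S}\hat{\bs\theta}$, the labeled mean of the response is
\begin{equation}\label{eq:mean}
{\bf e}_j^T{\bf A}^{-1}\bar{\bf S}\hat{\bs\theta}=\{\hat{\bs\beta}_{LSE}\}_j+{\bf u}^T\hat{\bs\theta}.
\end{equation}
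A least squares fit passes through the means, so the intercept is \eqref{eq:mean} minus ${\bf u}^T\hat{\bf b}_j$. \qed

\subsection*{Proof of Theorems \ref{thm:one} and \ref{thm:p}}

Theorem \ref{thm:one} is the case $p=1$ of Theorem \ref{thm:p}, because a $1\times1$ matrix with zero diagonal is zero.

The relations $E(\vX Z_j)={\bf e}_j$ make $1,Z_1,\ldots,Z_p$ linearly independent, so they span the same space as the coordinates of $\vX$. Hence $\vX T$ is square integrable whenever $T$ and all the $Z_jT$ are. Under (i) this applies to $T=\delta$. Under (ii) it applies to $T=Y$ and $T=X_k$, so that $\vX Y$ and $\vX\vX^T$ have finite second moments.

\medskip\noindent\underline{\em Part (i)}
We have $\hat{\bs\theta}-{\bs\theta}=\bar{\bf S}^{-1}\bar E(\vX\delta)$, where $\bar{\bf S}\tendp{\bf S}$ and $\bar E(\vX\delta)=O_p(1/\sqrt n)$. Thus $\hat{\bs\theta}\tendp{\bs\theta}$ and, by \eqref{eq:Z},
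\begin{equation}\label{eq:lse}
\hat{\bs\beta}_{LSE}-{\bs\beta}=\bar E(\delta{\bf Z})+\op .
\end{equation}
The CLT gives (i).

\medskip\noindent\underline{\em Parts (ii) and (iii)}
By Chebyshev's inequality, ${\bf A}-{\bf S}$ and $\bar{\bf S}-{\bf A}$ are $O_p(1/\sqrt n)$, whatever $m$ is. By \eqref{eq:Z}, the response and the regressors are affine functions of $(\vX Y,\vX\vX^T)$ whose only random coefficients are ${\bf A}^{-1}{\bf e}_j\tendp{\bf S}^{-1}{\bf e}_j$. The law of large numbers, applied to the first and second moments of $(\vX Y,\vX\vX^T)$, therefore shows that the sample normal equations converge in probability to those of \eqref{eq:pop}. These are nonsingular, so $\hat{\bf b}_j\tendp{\bf b}_j$.

We may now replace the two outer factors in \eqref{eq:id} by their limits:
\[
\hat\beta_j=\{\hat{\bs\beta}_{LSE}\}_j-{\bf e}_j^T{\bf S}^{-1}(\bar{\bf S}-{\bf A})({\bf b}_j-{\bs\theta})+\op .
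\]
By \eqref{eq:V}, the subtracted term is $\bar E(V_j)$ for TI and $\bar E(V_j)-\check E(V_j)$ for PI. With \eqref{eq:lse} and $\delta{\bf Z}=\tdel+{\bf V}$, this gives
\begin{equation}\label{eq:lin}
\hat{\bs\beta}_{TI}-{\bs\beta}=\bar E(\tdel)+\op,\qquad
\hat{\bs\beta}_{PI}-{\bs\beta}=\bar E(\tdel)+\check E({\bf V})+\op .
\end{equation}
The CLT gives the limit in (ii), and expanding $\Sig_{LSE}=\Cov(\tdel+{\bf V})$ gives \eqref{eq:diff}.

For (iii), separate the labeled and unlabeled observations:
\[
\sqrt n(\hat{\bs\beta}_{PI}-{\bs\beta})=\sqrt n\,\bar E(\tdel+\nu{\bf V})+\frac{\sqrt n}{n+m}\sum_{i=n+1}^{n+m}{\bf V}^{(i)}+o_p(1).
\]
The first two terms are independent and centered, and the covariance of the second tends to $\nu(1-\nu)\Cov({\bf V})$. If $\nu=1$ the second term is negligible. Otherwise $m\to\infty$ and the CLT applies to both. In either case the limit is centered normal with covariance
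\[
\Cov(\tdel+\nu{\bf V})+\nu(1-\nu)\Cov({\bf V})=\Cov(\tdel)+\nu\{\Cov({\bf V})+{\bf C}+{\bf C}^T\}.
\]

Finally, in $\delta Z_j=V_j+\tilde\delta_j$ the first summand lies in the span of the coordinates of ${\bf U}_j$, by \eqref{eq:V}, and the second is orthogonal to that span. So $C_{jj}=0$, and $V_j$ is the projection of $\delta Z_j$ on the span. It vanishes exactly when $E(\delta Z_j{\bf U}_j)=E(\delta Z_j^2\vX)$ does. \qed

\subsection*{Proof of Theorem \ref{thm:common}}

Write $E'$ for $E$ in the TI case and for $\check E$ in the PI case. Choose a vector ${\bf Q}$ of entries of $\vX\vX^T$ such that $(1,{\bf Q})$ is a basis of $\mathcal Q$ in $L_2$. Any other entry almost surely has the form $c_0+{\bf c}^T{\bf Q}$, which becomes ${\bf c}^T({\bf Q}-E'{\bf Q})$ after centering. Such a redundant regressor does not affect the intercept, so we may regress on $(1,{\bf Q}-E'{\bf Q})$.

As in the preceding proof, the slopes $\hat{\bf g}_j$ converge in probability to the population slopes ${\bf g}_j$ of $W_j$ on $(1,{\bf Q})$. By \eqref{eq:mean}, the intercept is
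\begin{align*}
\hat\beta_j^*&=\{\hat{\bs\beta}_{LSE}\}_j+{\bf e}_j^T{\bf A}^{-1}(\bar{\bf S}-{\bf A})\hat{\bs\theta}-\hat{\bf g}_j^T(\bar E{\bf Q}-E'{\bf Q})\\
&=\{\hat{\bs\beta}_{LSE}\}_j-(\bar E-E')({\bf g}_j^T{\bf Q}-{\bf U}_j^T{\bs\theta})+\op .
\end{align*}
By \eqref{eq:W}, $V_j^*={\bf g}_j^T({\bf Q}-E{\bf Q})-{\bf U}_j^T{\bs\theta}$, so the subtracted term is $(\bar E-E')V_j^*$. Hence \eqref{eq:lin} holds with $\tdel^*$ and ${\bf V}^*$, and the limits and covariances follow as before. This time every $V_k^*$ belongs to $\mathcal Q$ and every $\tilde\delta_j^*$ is orthogonal to $\mathcal Q$, so the whole cross-covariance matrix is zero. Lastly, $V_j^*$ is the projection of $\delta Z_j$ on $\mathcal Q$, whereas $V_j$ is its projection on a subspace of $\mathcal Q$. Both are centered, so $\Var(V_j^*)\ge\Var(V_j)$. \qed

\subsection*{Proof of Proposition \ref{prop:toy}}

In model \eqref{eq:toy} we have $\alpha=1$, ${\bs\beta}={\bf 0}$, $\delta=\xi^2-1+t\xi\zeta$, $Z_1=\xi-\zeta$ and $Z_2=\zeta$. All moments are finite. The polynomials $1,X_1,X_2$ are linearly independent, as are $1,Z_j,Z_jX_1,Z_jX_2$ for each $j$, so the invertibility assumptions hold. Gaussian moments give
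\begin{equation}\label{eq:mom}
E(\delta\xi^2)=2,\qquad E(\delta\xi\zeta)=t,\qquad E(\delta\zeta^2)=0 .
\end{equation}
Under $(\xi,\zeta)\mapsto(-\xi,-\zeta)$, the variables $\delta Z_j$ and $Z_j$ are odd, and the other two coordinates of ${\bf U}_j$ are even. Odd and even variables are orthogonal, so $V_j=Z_jE(\delta Z_j^2)/E(Z_j^2)$. By \eqref{eq:mom},
\[
V_1=(1-t)Z_1,\qquad V_2=0 .
\]
This gives $\Cov({\bf V})$ and $C_{12}=0$. Since $\tilde\delta_2=\delta Z_2$, we also get $C_{21}=(1-t)E(\delta Z_1Z_2)=t(1-t)$, and \eqref{eq:diff} yields $\Sig_{\rm diff}$. By the same symmetry, $V_j^*=E(\delta Z_j\xi)\,\xi+E(\delta Z_j\zeta)\,\zeta$, and \eqref{eq:mom} gives the stated ${\bf V}^*$. \qed

\end{document}
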